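# Bound Without Binding Energy: Ground States of Non-Relativistic QED at the Ionization Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that atoms and molecules coupled to the quantized radiation field keep their ground state when the binding energy reaches zero, provided the fragments repel each other. No infrared cutoff is imposed. For $N$ electrons and total nuclear charge $Z$, the proviso holds at every coupling if $Z$ is not an integer, and at small coupling whenever $Z\neq N-1$. All states with energy up to and including the ionization threshold fall off at least like $\exp(-b\sqrt{|x|})$, uniformly near the transition. In the same range we replace the binding condition of Griesemer, Lieb and Loss by a condition that is necessary and sufficient for a ground state.

---

An atom that interacts with the radiation field has no isolated energy levels. Photons can be arbitrarily soft, so the continuum starts right at the ground state energy $E$. The role of the spectral gap is taken over by the distance from $E$ to the ionization threshold $\Sigma$, the least energy at which electrons can escape. As long as the binding condition $E<\Sigma$ holds, a ground state exists [1].

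Now lower a nuclear charge, or move the nuclei of a negative molecular ion, until $E$ meets $\Sigma$. The ground state could be lost on the way for two reasons. The electrons might spread out, or the number of soft photons might diverge. The two dangers are linked, because the known bounds on the photon number involve the size of the atom. Is there still a ground state when $E=\Sigma$?

We answer this question for the Pauli–Fierz Hamiltonian
$$
H=\sum_{j=1}^N\big[\sigma_j\cdot(p_j+A(x_j))\big]^2+H_f-\sum_{j=1}^N\sum_{l=1}^M\frac{Z_l}{|x_j-R_l|}+\sum_{i<j}\frac1{|x_i-x_j|}\,. \tag{1}
$$
Griesemer [2] showed that states with energy at most $\lambda<\Sigma$ fall off at least like $\exp(-\beta|x|)$ for $\beta^2<\Sigma-\lambda$. This bound degenerates at the threshold. We show that if the fragments repel, then all states with energy at most $\Sigma$ fall off at least like
$$
\exp\big(-b\sqrt{|x|}\big),
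$$
and the ground state survives the transition. The reason is that the field cannot lower the Coulomb barrier around a negative ion, at least to leading order and whatever the strength of the coupling.

Ground states of (1) were constructed by Bach, Fröhlich and Sigal [3] at small coupling, and by Griesemer, Lieb and Loss [1] at any coupling under the binding condition. That condition was verified in a two-electron case in [4], and for all $N<Z+1$ by Lieb and Loss [5]. All these results need $E<\Sigma$. To our knowledge, no ground state of (1) with $E=\Sigma$ was known at nonzero coupling.

Without the field, M. and T. Hoffmann-Ostenhof and Simon [6] found a ground state of the two-electron atom at the critical charge. Frank, Lieb and Seiringer [7] derived this from an operator inequality with a repulsive Coulomb tail, and larger atoms were treated in [8, 9]. Hundertmark, Jex and Lange [10] obtained the stretched exponential fall-off by letting the repulsion replace the binding energy in Agmon's estimate. We use an operator inequality of the type in [7, 9] and the weights of [10].

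Three things change in the presence of the field. Distant fragments share their photons, so the barrier no longer follows from electrostatics. The spectrum below $\Sigma$ is continuous, so estimates for eigenfunctions do not suffice. Finally, localizing the electrons does not give compactness. We deal with these points in turn. The longer estimates are proved in the supplementary material.

*The model.* We measure lengths in half Bohr radii and energies in units of four Rydberg. Let $\mathcal F$ be the bosonic Fock space over $\mathfrak h=L^2(\mathbb R^3;\mathbb C^3)$, and put $H_f=\mathrm d\Gamma(|k|)$ and $\phi(f)=a(f)+a^*(f)$. The vector potential is $A(x)=\phi(G_x)$, with one component for each column of the matrix
$$
G_x(k)=\gamma(k)e^{-i\alpha k\cdot x},\qquad \gamma(k)=\frac{\alpha^{3/2}\kappa(k)}{2\pi\sqrt{|k|}}\Big(1-\frac{k\otimes k}{|k|^2}\Big).
$$
Here $\alpha\ge0$ is the fine structure constant, and the ultraviolet cutoff $\kappa\in C_c^\infty(\mathbb R^3)$ is real and radial. For $\alpha>0$ this is the model of [5] after a rescaling. As in [11], we have added longitudinal photons to avoid polarization vectors. They decouple and are in their vacuum in any ground state, so all results carry over to the transverse Fock space.

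We fix $N$, $M$ and $\kappa$, and regard
$$
\zeta=(\alpha,Z_1,\dots,Z_M,R_1,\dots,R_M),\qquad Z_l>0,
$$
as the parameter. We write $Z=\sum_l Z_l$ and $r=\max\{1,|x_1|,\dots,|x_N|\}$.

Let $H_n$ be the operator (1) for $n$ electrons, acting on $\mathcal H_n=\bigwedge^nL^2(\mathbb R^3;\mathbb C^2)\otimes\mathcal F$. Let $H_n^0$ be the same operator without nuclei, and let $T_n$ be the operator without any Coulomb terms. The infima of the spectra of $H_n$ and $H^0_n$ are $E_n$ and $E_n^0$. Then
$$
E=E_N,\qquad \Sigma_n=E_n+E^0_{N-n},\qquad \Sigma=\min_{0\le n<N}\Sigma_n .
$$
We call $n$ a *lowest channel* if $\Sigma_n=\Sigma$. The following results are taken from the literature.

- **(a)** $H_n$ and $H_n^0$ are self-adjoint on the domain of $-\Delta+H_f$, and essentially self-adjoint on each of its cores [12].
- **(b)** If $E<\Sigma$, then $H$ has a ground state [1].
- **(c)** If $n<Z+1$, then $H_n$ has a ground state [5].

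For $\alpha=0$, (b) and (c) are the HVZ theorem and Zhislin's theorem [13]. We also use the IMS formula
$$
\langle f\psi,Hf\psi\rangle=\operatorname{Re}\langle f^2\psi,H\psi\rangle+\big\||\nabla f|\psi\big\|^2 \tag{2}
$$
for real, bounded, symmetric Lipschitz functions $f$ of the electron positions.

*Separating the photon clouds.* Consider the configurations
$$
S_{n,d}=\{|x_1|,\dots,|x_n|\le d,\quad |x_{n+1}|,\dots,|x_N|\ge 4d\}.
$$
The permuted copies of $S_{n,d}$ have positive distance from each other. We may therefore identify an antisymmetric state supported in their union with its normalized restriction to $S_{n,d}$, without changing its energy.

We want to compare $T_N$ with
$$
T^{\rm sep}=T_n\otimes1+1\otimes T_{N-n},
$$
in which each group of electrons has a field of its own. Lieb and Loss [5] localized photons with an error $o(1/d)$ in suitable trial states, which gives upper bounds. Griesemer [2] identified $\Sigma$ with the least energy of states far from the nuclei. We need a lower bound with error $o(1/d)$, valid for all states.

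Photons of wavelength $d$ or more cannot be assigned to one group, and a direct estimate of their contribution gives $1/d$. On shorter scales, however, their vector potential is almost constant and can be gauged away. The remaining photons can then be sorted by position.

Below, a *state* is a unit vector of finite energy, possibly in the tensor product with an auxiliary Hilbert space on which no operator acts. In other words, mixed states are allowed.

**Lemma 1.** *Let $\{T,T'\}=\{T_N,T^{\rm sep}\}$, in either order, and let $d\ge d_0$. For every state $\psi$ of $T$ supported in $S_{n,d}$ there is a state $\psi'$ of $T'$ with the same distribution of electron positions and*
$$
\langle T'\rangle_{\psi'}\le\langle T\rangle_\psi+Cd^{-8/7}\ln d\,\big(1+\langle T\rangle_\psi\big).
$$
*The constants $C$ and $d_0$ are uniform for bounded $\alpha$.*

Thus distant fragments interact, to leading order, by the Coulomb law alone. This has two consequences.

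**Lemma 2.** *(i) $E\le\Sigma_n$ for all $n<N$, and $E<\Sigma_n$ if $n<Z$.*

*(ii) There are $\alpha_0,c_0>0$, depending only on $N$ and $\kappa$, such that for $\alpha<\alpha_0$ and $2\le K\le N$,*
$$
H_K^0\ge E_K^0+\frac{c_0}{1+\max_{i,j}|x_i-x_j|}\,.
$$

We assign a strength to a channel in two cases:
$$
Q_n=\begin{cases}(N-n)(n-Z)&\text{if } n>Z,\\[2pt] c_0/3&\text{if } n=Z\le N-2\text{ and }\alpha<\alpha_0 .\end{cases}
$$
We call $\zeta$ *repulsive* if every lowest channel is of one of these two kinds. In that case $Q>0$ denotes the smallest $Q_n$ among the lowest channels.

If $E=\Sigma$, Lemma 2(i) forces $n\ge Z$ in every lowest channel. Hence a parameter with $E=\Sigma$ is automatically repulsive under the condition
$$
Z\notin\mathbb N,\qquad\text{or}\qquad Z\ne N-1\ \text{ and }\ \alpha<\alpha_0. \tag{A}
$$

*The Coulomb barrier.* Let $\zeta$ be repulsive and $0<q<Q$. Primes denote quantities at a nearby parameter $\zeta'$. Fix a small $\epsilon\in(0,1/2)$, and put $\epsilon_1=\epsilon$ and $\epsilon_{i+1}=\epsilon_i^4$.

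All energies are continuous in $\zeta$, as shown in the supplementary material. We can therefore choose a bounded neighborhood of $\zeta$ in which $|Z'-Z|\le\epsilon\,\epsilon_N$, and in which $\Sigma'_n-\Sigma'$ stays above a positive constant for each $n$ that is not lowest at $\zeta$. If $\alpha<\alpha_0$, we also require $\alpha'<\alpha_0$.

Let $\varrho_0$ be large. Take a dyadic quadratic partition of unity with one piece supported in $\{r\le2\varrho_0\}$ and the others in $\{\varrho/2\le r\le2\varrho\}$, where $\varrho=2\varrho_0,4\varrho_0,\dots$. On a piece of the second kind, the $N$ shells
$$
\epsilon_i^3\varrho\le|y|\le\epsilon_i\varrho,\qquad i=1,\dots,N,
$$
are disjoint, and the outermost electron lies in none of them. So one shell is empty.

Let $f_i$ be the distance from the set of electrons to the $i$-th shell. We refine the partition by the functions $f_i/(\sum_{i'} f_{i'}^2)^{1/2}$, and then by the number $n<N$ of electrons inside the empty shell. By compactness and scaling, the total localization error in (2) is at most $C_\epsilon r^{-2}$.

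Let $\psi$ be a state in one of the resulting pieces. It is supported in $S_{n,d}$ with $d=\epsilon_i^3\varrho$, and for large $\varrho_0$ the nuclei lie in the ball of radius $d$. The Coulomb interaction between the two fragments is
$$
I=\sum_{j>n}\Big(\sum_{m\le n}\frac1{|x_j-x_m|}-\sum_l\frac{Z'_l}{|x_j-R'_l|}\Big).
$$
For $|y|\le d$ and $j>n$ we have
$$
\big||x_j-y|^{-1}-|x_j|^{-1}\big|\le 2d\,|x_j|^{-2}\le4\epsilon/r .
$$
Hence $|I|\le C_\epsilon/r$ in all cases, and
$$
I\ge\frac{(N-n)(n-Z)-C\epsilon}{r}\qquad\text{if }n\ge Z, \tag{3}
$$
with $C$ independent of $\epsilon$.

We claim that $\langle H'-\Sigma'\rangle_\psi\ge(Q-C\epsilon)\langle r^{-1}\rangle_\psi$ once $\varrho_0$ is large. This is clear if $\langle H'\rangle_\psi>\Sigma'+1$. Otherwise $\langle T_N\rangle_\psi$ is bounded, and Lemma 1 gives
$$
\langle H'\rangle_\psi\ge\big\langle H'_n\otimes1+1\otimes H'^{\,0}_{N-n}\big\rangle_{\psi'}+\langle I\rangle_\psi-C_\epsilon\varrho^{-8/7}\ln\varrho .
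$$
The first term on the right is at least $\Sigma'_n$. There are three cases.

- If $n$ is not lowest at $\zeta$, the gap $\Sigma_n'-\Sigma'$ dominates all other terms.
- If $n$ is lowest and $n>Z$, the claim follows from (3).
- If $n$ is lowest and $n=Z$, Lemma 2(ii) adds $\langle c_0/(3r)\rangle_\psi$ to the first term, and we again use (3).

On the innermost piece we only use $H'-\Sigma'\ge-C$. Choosing first $\epsilon$ and then $\varrho_0$, and summing over the pieces, we have proved the following.

**Lemma 3.** *Let $\zeta$ be repulsive and $0<q<Q$. There is a constant $C$ such that, for all parameters in a neighborhood of $\zeta$,*
$$
\widetilde H:=H-\Sigma+W\ge\frac qr,\qquad W=C\,\mathbf 1(r\le C). \tag{4}
$$

*Fall-off.* We first show that $e^{-t\widetilde H}W$ decays in time although $\widetilde H$ need not have a gap. For Schrödinger operators with slowly decreasing positive potentials, such decay is known [14].

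Let $0<b<2\sqrt q$ and $F=\min\{b\sqrt r,m\}$, so that $|\nabla F|^2\le b^2/(4r)$. Let $u(t)=e^{-t\widetilde H}W\varphi$ with $\|\varphi\|=1$, and put $Y(t)=\|e^Fu(t)\|^2$. By (2) and (4),
$$
Y'(t)\le-2\big(q-b^2/4\big)\,\big\|r^{-1/2}e^Fu(t)\big\|^2. \tag{5}
$$
In particular $Y$ decreases. Applying this with some $b_1\in(b,2\sqrt q)$ and letting $m\to\infty$ gives $\|e^{b_1\sqrt r}u(t)\|\le C$. Consequently, for every $\ell>0$,
$$
\big\|r^{-1/2}e^Fu(t)\big\|^2\ge\ell^{-1}\big(Y(t)-Ce^{-2(b_1-b)\sqrt\ell}\big).
$$
Inserting this in (5) yields $Y(t)\le Ce^{-ct/\ell}+Ce^{-c\sqrt\ell}$. With $\ell=t^{2/3}$ and $m\to\infty$ we get
$$
\big\|e^{b\sqrt r}e^{-t\widetilde H}W\big\|\le Ce^{-ct^{1/3}}. \tag{6}
$$

Now let $\psi$ lie in the range of $\mathbf 1(H\le\Sigma)$. Then $\|e^{t(H-\Sigma)}\psi\|\le\|\psi\|$ for $t\ge0$, and Duhamel's formula reads
$$
\psi=e^{-t\widetilde H}e^{t(H-\Sigma)}\psi+\int_0^te^{-s\widetilde H}\,W\,e^{s(H-\Sigma)}\psi\,ds .
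$$
By (4), $\widetilde H$ is nonnegative and injective, so $e^{-t\widetilde H}\to0$ strongly. The first term therefore tends weakly to zero. By (6), the integral converges in the norm with weight $e^{b\sqrt r}$. This proves our first theorem.

**Theorem 1 (Fall-off up to the threshold).** *Let $\zeta$ be repulsive and $0<b<2\sqrt Q$. There is a constant $C$ such that*
$$
\big\|e^{b\sqrt r}\,\mathbf 1(H\le\Sigma)\big\|\le C
$$
*for all parameters in a neighborhood of $\zeta$.*

The constant does not depend on the binding energy. Note also that the derivation used nothing about $H$ beyond (2), (4) and semiboundedness.

*Existence.* It remains to control the photons. The next lemma says that this is possible whenever the electrons are uniformly localized.

**Lemma 4.** *Let $\zeta_\nu\to\zeta$ and $0\le\delta_\nu\to0$. Put $H^\nu=H(\zeta_\nu)-\delta_\nu/r$ and $P^\nu=\mathbf 1(H^\nu\le\Sigma(\zeta_\nu))$. If $P^\nu\ne0$ for all $\nu$ and $\sup_\nu\|rP^\nu\|<\infty$, then $H(\zeta)$ has a ground state.*

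**Theorem 2 (Ground states at the threshold).** *Suppose that $\zeta$ satisfies (A) or is repulsive. If $\zeta$ is a limit of parameters for which a ground state exists, then $H(\zeta)$ has a ground state.*

*In particular, this holds if $\zeta$ lies on the boundary of the binding region $\{E<\Sigma\}$. There $E=\Sigma$, and every ground state $\psi$ satisfies $\|e^{b\sqrt r}\psi\|<\infty$ for all $b<2\sqrt Q$.*

*Proof.* By (b) we may assume $E=\Sigma$, so $\zeta$ is repulsive. Let $H(\zeta_\nu)$ have ground states, with $\zeta_\nu\to\zeta$, and take $\delta_\nu=0$. Lemma 2(i) gives $P^\nu\ne0$. Theorem 1 bounds $\|rP^\nu\|$ for large $\nu$, and Lemma 4 applies. The second part follows from (b), the continuity of the energies and Theorem 1. ∎

The same argument describes exactly when there is no ground state.

**Theorem 3 (Criterion for a ground state).** *Suppose that $\zeta$ satisfies (A) or is repulsive. Then $H$ has no ground state if and only if*
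$$
H\ge E+\frac cr\qquad\text{for some }c>0 .
$$

*Proof.* The inequality clearly excludes a ground state. Suppose that it fails for every $c>0$. By (b) we may again assume that $E=\Sigma$ and that $\zeta$ is repulsive. Then $H^\nu=H-1/(\nu r)$ has spectrum below $\Sigma$, so $P^\nu\neq0$. For large $\nu$ it satisfies (4) with $q/2$ in place of $q$. The derivation of Theorem 1 bounds $\|rP^\nu\|$ uniformly, and Lemma 4 gives a ground state. ∎

*Helium.* Let $N=2$ and $M=1$. For $\alpha=0$, scaling turns $1/Z$ into the strength of the electron repulsion. So the binding condition holds exactly for $Z>Z_c$, where $0<Z_c<1$ [15, 16]. For $Z<Z_c$ there is no ground state, since as a trial state it would produce binding at a slightly larger charge.

Fix $0<Z_-<Z_c<Z_+<1$. For small $\alpha$ the binding condition holds at $Z_+$ by continuity. Theorem 2, applied at $\alpha=0$, shows that there is no ground state at $Z_-$ for small $\alpha$.

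For such an $\alpha$, let $Z_*$ be the infimum of all $Z\in[Z_-,Z_+]$ with $E<\Sigma$. By Theorem 2 there is a ground state at $Z_*$. Hence $Z_*>Z_-$, and therefore $E=\Sigma$ at $Z_*$. The only lowest channel is $n=1$, so
$$
\big\|e^{b\sqrt r}\psi\big\|<\infty\qquad\text{for all } b<2\sqrt{1-Z_*}\,.
$$
Thus ground states with zero binding energy do occur for every small $\alpha>0$. At $\alpha=0$, the constant $2\sqrt{1-Z_*}$ is the sharp one found in [10].

*Multiply charged ions.* If $N>Z+1$ and $\alpha<\alpha_0$, condition (A) holds for integer charges as well. So for a multiply charged molecular anion, the set of nuclear positions that admit a ground state is closed.

Moreover, if such an ion has no ground state in Schrödinger theory, then by Theorem 2 it has none for small $\alpha$. For atoms, Lieb's theorem [16] gives this hypothesis whenever $N\ge2Z+1$. For example, $\mathrm H^{2-}$ does not exist in non-relativistic QED at small coupling.

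To summarize, long-range repulsion can replace the binding condition in non-relativistic QED. It localizes the whole spectral subspace up to the threshold, and this in turn keeps the photon cloud under control.

Some cases remain open. We say nothing about a threshold at $Z=N-1$. There, even without the field, the two-electron triplet $S$ sector has no threshold state [17]. At large coupling and integer $Z$ we must assume that the lowest channels have negative cores, because the escaping electrons might bind to each other. Finally, we expect that for $\alpha>0$ the sharp constant in Theorem 1 involves the renormalized electron mass.

---

# Supplementary material

*Basic estimates.* Write $v_j=p_j+A(x_j)$ and $D_j=\sigma_j\cdot v_j$, and let $\mathcal N$ be the photon number. For any function $\omega>0$,
$$
\|\phi(f)\psi\|^2\le4\|f/\sqrt\omega\|^2\,\langle\psi,\mathrm d\Gamma(\omega)\psi\rangle+2\|f\|^2\|\psi\|^2. \tag{7}
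$$
Since $\|p_j\psi\|=\|\sigma_j\cdot p_j\psi\|$, this gives $-\Delta+H_f\le C(T_N+1)$. The Coulomb terms are infinitesimally form bounded with respect to $-\Delta$. Hence the forms $H+C$, $T_N+1$ and $-\Delta+H_f+1$ are equivalent, locally uniformly in $\zeta$.

For $\alpha>0$, a dilation of the photon momenta replaces $H_f$ and $G_x$ by $\alpha^{-1}\mathrm d\Gamma(|k|)$ and $\alpha^{-3/2}\gamma(k/\alpha)e^{-ik\cdot x}$. In this representation the form of $H$ is norm continuous in $\zeta$ relative to $-\Delta+H_f+1$, by (7) and Sobolev's inequality. At $\alpha=0$ the same holds in the original representation. So all $E_n$ and $E_n^0$ are continuous in $\zeta$.

We also need to localize the electrons in cubes without destroying their statistics. Let $h$ be smooth and $1$-periodic, zero near $\mathbb Z$, and nonzero at distance at least $1/(8N)$ from $\mathbb Z$. For $m=0,\dots,3N$ put
$$
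h_m=\prod_{j=1}^N\prod_{a=1}^3h\Big(\frac{x_{j,a}}L-\frac m{3N+1}\Big),\qquad F_m=h_m\Big/\Big(\sum_{m'}h_{m'}^2\Big)^{1/2}.
$$
Each of the $3N$ coordinates makes at most one $h_m$ vanish, so the denominator is positive. By periodicity, $\sum_m|\nabla F_m|^2\le CL^{-2}$.

On the support of $F_m$, all electrons stay away from the faces of a grid of cubes of side $L$. Thus $F_m\psi$ splits, at no further cost, into states with a fixed number of electrons in each cube. We call this the *cube localization*. It raises the energy by at most $CL^{-2}$.

*Proof of Lemma 1.* After the dilation above we may assume
$$
H_f=c\,\mathrm d\Gamma(|k|),\qquad G_x=\gamma(k)e^{-ik\cdot x},\qquad |\partial^\beta\gamma(k)|\le C|k|^{-1/2-|\beta|}\quad(|\beta|\le2).
$$
Here $\gamma$ is real and even, its support is bounded, and $c$ is bounded away from zero, all uniformly for bounded $\alpha$. For $\alpha=0$ take $\gamma=0$ and $c=1$.

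For $T^{\rm sep}$ the one-photon space is $\mathfrak h\oplus\mathfrak h$, and electron $j$ has the form factor $(G_{x_j},0)$ if $j\le n$ and $(0,G_{x_j})$ otherwise. We write $G_j$ and $G_j'$ for its form factors in $T$ and $T'$. Put
$$
L=d^{4/7},\qquad\mu=d^{-6/7},\qquad\eta=d^{-8/7}=L^{-2}=L\mu^2=\mu^{-1}d^{-2}.
$$

*Step 1: gauging away the soft photons.* Replace $\psi$ by $(F_m\psi)_m$, counting $m$ as part of the auxiliary space. This costs $C\eta$.

Let $0\le\theta\le1$ be a fixed smooth function of $|k|/\mu$ with $\theta=0$ for $|k|\le\mu$ and $\theta=1$ for $|k|\ge2\mu$. Put $\bar\theta=\sqrt{1-\theta^2}$. Apply the second quantization of the isometry $f\mapsto(\theta f,\bar\theta f)$, and call the resulting vector $\psi_1$. It lives on a hard and a soft Fock space. Its energy is unchanged if we read
$$
A(x_j)=A_j^h(x_j)+A_j^s(x_j),\qquad H_f=H_f^h+H_f^s,
$$
where $A_j^h$ and $A_j^s$ have the form factors $\theta G_j$ and $\bar\theta G_j$.

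Let $u_j$ be the center of the cube of the $m$-th grid that contains $x_j$. It is locally constant on the support of $F_m$. Since $\gamma$ is real and even, all components of the soft field at all points commute. Define
$$
\psi_2=\exp\Big(i\sum_j(x_j-u_j)\cdot A_j^s(u_j)\Big)\psi_1 .
$$
This preserves the antisymmetry within each group and commutes with $H_f^h$. With $D_j^h=\sigma_j\cdot(p_j+A_j^h(x_j))$ we have
$$
\|D_j^h\psi_2\|=\big\|D_j\psi_1-\sigma_j\cdot\big(A_j^s(x_j)-A_j^s(u_j)\big)\psi_1\big\|.
$$
The form factor of the difference is bounded by $CL|k|^{1/2}\mathbf 1(|k|\le2\mu)$. By (7) and the Cauchy–Schwarz inequality,
$$
\|D_j^h\psi_2\|^2\le(1+\eta)\|D_j\psi_1\|^2+\frac C\eta\Big(L^2\mu^3\langle H_f^s\rangle_{\psi_1}+L^2\mu^4\Big).
$$
The coefficient of $\langle H_f^s\rangle_{\psi_1}$ is $CL\mu=Cd^{-2/7}$. For large $d$ this term is absorbed by the soft field energy, and we obtain
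$$
\sum_j\|D_j^h\psi_2\|^2+\langle H_f^h\rangle_{\psi_2}\le\langle T\rangle_\psi+C\eta\big(1+\langle T\rangle_\psi\big). \tag{8}
$$
From now on the soft Fock space belongs to the auxiliary space. The remaining photons of $\psi_2$ have $|k|\ge\mu$, so $\langle\mathcal N\rangle_{\psi_2}<\infty$.

*Step 2: sorting the hard photons.* We use a partition of unity in Fock space, as in [18]. Let $y=i\nabla_k$ be the photon position. Choose smooth radial functions $\chi_0,\chi_1,\chi_2$ of $y/d$ with $\sum\chi_i^2=1$, such that $\chi_1=1$ for $|y|\le2d$, $\chi_2=1$ for $|y|\ge3d$, and $\chi_1,\chi_2$ have disjoint supports. Depending on the direction of the transfer, put
$$
Xf=(\chi_1f,\chi_2f)\qquad\text{or}\qquad X(f_1,f_2)=\chi_1f_1+\chi_2f_2 .
$$
Both maps are contractions.

For $0\le\epsilon\le\mu/2$ let $w(k)=\theta^2(|k|-2\epsilon)\ge0$. Then $|\nabla^2w|\le C/\mu$, uniformly in $\epsilon$. Since $e^{i\xi\cdot y}$ is a translation in $k$,
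$$
\big\|[e^{i\xi\cdot y},[e^{i\xi'\cdot y},w]]\big\|\le C|\xi||\xi'|/\mu .
$$
By Fourier expansion, $\|[\chi,[\chi,w]]\|\le C\mu^{-1}d^{-2}=C\eta$ for every fixed smooth function $\chi$ of $y/d$ that is constant near infinity. Now
$$
\sum_{i=0}^2\chi_iw\chi_i=w-\frac12\sum_{i=0}^2[\chi_i,[\chi_i,w]],\qquad \chi_1w\chi_2=\chi_1[\chi,[\chi,w]]\chi_2,
$$
where $\chi=1$ on the support of $\chi_1$ and $\chi=0$ on that of $\chi_2$. In both directions it follows that $X^*wX\le w+C_1\eta$, with $C_1\ge1$ independent of $\epsilon$.

Choose $\epsilon=C_1\eta$, which is at most $\mu/2$ for large $d$, and set
$$
\tau=\theta\sqrt{1-2\epsilon/|k|},\qquad B=\tau X .
$$
The slight damping by $\tau$ more than pays for the localization. Indeed, on functions supported in $|k|\ge\mu$,
$$
B^*|k|B=X^*wX\le|k|-\epsilon .
$$
Let $J$ be the isometry $Jf=(Bf,(1-B^*B)^{1/2}f)$, and put $\psi'=\Gamma(J)\psi_2$. The second Fock space again joins the auxiliary space. Then
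$$
\langle H_f\rangle_{\psi'}\le\langle H_f^h\rangle_{\psi_2}-c\,\eta\,\langle\mathcal N\rangle_{\psi_2}. \tag{9}
$$

*Step 3: the kinetic energy.* We first estimate $g_j=B^*G_j'-\theta G_j$. On the one hand,
$$
\|(\tau-\theta)G'_j\|\le2\epsilon\,\big\|\mathbf 1(|k|\ge\mu)\,\gamma/|k|\big\|\le C\eta\sqrt{\ln d}.
$$
On the other hand, on the ball $|y-x_j|\le d$ the cutoff of the group containing $j$ equals one and the other cutoff vanishes. Hence
$$
\|X^*\theta G_j'-\theta G_j\|\le2\big\|\mathbf 1(|y-x_j|\ge d)\,\theta G_{x_j}\big\|\le2d^{-2}\|\Delta_k(\theta\gamma)\|\le C\eta .
$$
So $\|g_j\|\le C\eta\sqrt{\ln d}$ throughout $S_{n,d}$.

Decompose $(G_j',0)=JB^*G_j'+G_j^\perp$, where $G_j^\perp$ is orthogonal to the range of $J$. Then
$$
\|G_j^\perp\|^2=\|G_j'\|^2-\|B^*G_j'\|^2\le\|\bar\theta\gamma\|^2+C\|g_j\|\le C\eta\sqrt{\ln d}.
$$
The Pauli operator $D_j'$ of $T'$ satisfies
$$
D_j'\psi'=\Gamma(J)\big(D_j^h+\sigma_j\cdot\phi(g_j)\big)\psi_2+\sigma_j\cdot a^*(G_j^\perp)\psi',
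$$
and the two terms on the right are orthogonal. We apply (7) with $\omega=1$, and the Cauchy–Schwarz inequality with weight $C_2\eta\ln d$. For large $d$ this gives
$$
\|D_j'\psi'\|^2\le(1+C_2\eta\ln d)\|D_j^h\psi_2\|^2+\frac{C\eta}{C_2}\big(\langle\mathcal N\rangle_{\psi_2}+1\big)+C\eta\sqrt{\ln d}.
$$
If $C_2$ is a large enough constant, the photon number terms are cancelled by the gain in (9). Together with (8), this is the asserted bound. None of the three steps changes the distribution of the electron positions. ∎

The proof applies equally to any smaller number of electrons.

*Proof of Lemma 2(i).* Take almost minimizing states of $H_n$ and $H^0_{N-n}$ with compact support in the electron positions. Move the second one far away, using the invariance of $H^0_{N-n}$ under joint translations of electrons and photons. Lemma 1, applied to the product, gives $E\le\Sigma_n$. In the same way,
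$$
E_K^0\le E_n^0+E_{K-n}^0. \tag{10}
$$

Now let $n<Z$. By (c), $H_n$ has a ground state; for $n=0$ it is the vacuum. Cutting it off and using (2), we get a state with all electrons in the ball of radius $d$ and energy at most $E_n+Cd^{-2}$.

The cube localization with $L=d$ gives a state of $H^0_{N-n}$ with energy at most $E^0_{N-n}+Cd^{-2}$ and a fixed number of electrons in each cube. Pick an occupied cube whose center has the smallest first coordinate. Translate the state so that this center is $(td,0,0)$, where $t\ge5$.

All outer electrons then satisfy $|x_j|\ge(t-1)d$, and at least one satisfies $|x_j|\le(t+1)d$. For large $d$ the nuclei lie in the ball of radius $d$. If $t$ is a large enough constant, then
$$
I\le\sum_{j>n}\Big(\frac n{|x_j|-d}-\frac Z{|x_j|+d}\Big)\le-\sum_{j>n}\frac{Z-n}{2|x_j|}\le-\frac{Z-n}{2(t+1)d}\,.
$$
Lemma 1 now yields $E\le\Sigma_n-c/d+Cd^{-8/7}\ln d$ with $c>0$. This is less than $\Sigma_n$ for large $d$. ∎

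*Proof of Lemma 2(ii).* Let $\alpha\le1$ and $s=\max_{i,j}|x_i-x_j|$. We first show that, for large $\varrho$, every state supported in $\{\varrho/2\le s\le2\varrho\}$ satisfies
$$
\langle H_K^0\rangle\ge E_K^0+\frac1{3\varrho}\,. \tag{11}
$$
Apply the cube localization with $L=8^{-K-2}\varrho$, at a cost $C\varrho^{-2}$. Translate each resulting state so that an occupied cube is centered at the origin.

Each of the at most $K-1$ other occupied cubes meets at most one of the shells $8^iL\le|y|\le4\cdot8^iL$, $i=1,\dots,K$. So one shell is empty. Its outer radius is at most $\varrho/16$, and there are electrons on both sides of it.

The repulsion between the two groups is at least $1/(2\varrho)$. If the energy of the state is at most $E_K^0+1$, Lemma 1 and (10) bound it below by
$$
E_K^0+\frac1{2\varrho}-C\varrho^{-8/7}\ln\varrho .
$$
Otherwise this bound is trivial. This proves (11).

On states supported in $\{s\le2\varrho_0\}$ we have $H_K^0\ge1/(2\varrho_0)$, because $T_K\ge0$. Widely spread electrons in the photon vacuum show that $E_K^0\le C\alpha^3$. For small $\alpha$, depending on $\varrho_0$, a dyadic partition in $s$ therefore gives
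$$
H_K^0-E_K^0\ge\frac1{6\max\{s,\varrho_0\}}-\frac C{\max\{s,\varrho_0\}^2},
$$
with $C$ independent of $\varrho_0$. Choose first $\varrho_0$ large and then $\alpha_0$ small. ∎

*Proof of Lemma 4.* The infrared bound below follows [3], and compactness through regularity in the photon momentum goes back to [1, 19]. We apply these ideas directly to approximate ground states, so no photon mass is needed.

Let $e_\nu=\inf\operatorname{spec}H^\nu$. Then $e_\nu\to E=E(\zeta)$. Since $P^\nu\ne0$, there is a unit vector $\psi=\psi_\nu$ in the range of $P^\nu\,\mathbf 1(H^\nu\le e_\nu+\nu^{-2})$. The vector $\xi=(H^\nu-e_\nu)\psi$ lies in the same subspace. Hence
$$
\|r\psi\|\le C,\qquad\|r\xi\|+\|H_f^{1/2}\xi\|\le C\nu^{-2}. \tag{12}
$$
Below, $\alpha$, $\gamma$ and $v_j$ belong to $\zeta_\nu$, in the original representation. Constants are independent of $\nu$.

*Step 1: the pull-through formula.* Put $\mathcal R(k)=(H^\nu-e_\nu+|k|)^{-1}$, and let $\gamma_\lambda$ be the columns of $\gamma$. For almost every $k$,
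$$
a_\lambda(k)\psi=\mathcal R(k)a_\lambda(k)\xi-\Xi_\lambda(k), \tag{13}
$$
where
$$
\Xi_\lambda(k)=\mathcal R(k)\sum_j\Big[2\gamma_\lambda(k)\cdot v_j+\alpha\,(\sigma_j\cdot\gamma_\lambda(k))(\sigma_j\cdot k)\Big]e^{-i\alpha k\cdot x_j}\psi .
$$
To justify this, let $\mathcal D$ be the span of products of smooth compactly supported electron functions and finitely many compactly supported photon functions. By (a), $\mathcal D$ is a core. Computing $[H^\nu,a^*(f)]$ on $\mathcal D$ gives (13) tested against $(H^\nu-e_\nu+|k|)\varphi$, for each $\varphi\in\mathcal D$ and almost every $k$. Letting $\varphi$ run through a countable core gives (13).

By (12), the first term in (13) satisfies
$$
\int_{|k|\ge1/\nu}\|\mathcal R(k)a_\lambda(k)\xi\|^2\,dk\le\nu^3\|H_f^{1/2}\xi\|^2\le C/\nu. \tag{14}
$$

The function $\Xi_\lambda$ vanishes outside a fixed ball $|k|\le\Lambda$. In this ball $\|v_j\mathcal R(k)\|\le C/|k|$, and the same bound holds for the adjoint. Dropping the spin term and replacing $e^{-i\alpha k\cdot x_j}$ by $1$ therefore changes $\Xi_\lambda(k)$ by at most $C|\gamma(k)|\,\|r\psi\|$.

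For what remains, put $\mathcal Y=\sum_j\gamma_\lambda(k)\cdot x_j$. On $\mathcal D$ we have $2\sum_j\gamma_\lambda(k)\cdot v_j=i[H^\nu,\mathcal Y]$. Hence
$$
\mathcal R(k)\sum_j2\gamma_\lambda(k)\cdot v_j\,\psi=i(H^\nu-e_\nu)\mathcal R(k)\mathcal Y\psi-i\mathcal R(k)\mathcal Y\xi .
$$
With (12) we conclude that
$$
\|\Xi_\lambda(k)\|\le C|k|^{-1/2}\qquad\text{for }|k|\ge1/\nu. \tag{15}
$$
Furthermore, for each $k_0>0$, the function $\Xi_\lambda$ is Lipschitz on $|k|\ge k_0$, uniformly in $\nu$. This follows from the resolvent identity, the smoothness of $\gamma$ away from zero, and $\|r\psi\|\le C$.

*Step 2: removing the softest photons.* Apply the second quantization of the isometry
$$
f\mapsto\big(\mathbf 1(|k|\ge1/\nu)f,\ \mathbf 1(|k|<1/\nu)f\big)
$$
to $\psi$, and regard the second Fock space as auxiliary. Call the result $\tilde\psi_\nu$.

The reduced state of the electrons is unchanged, and the field energy does not increase. By (7), each $\|D_j\psi\|$ changes by at most $C\nu^{-1/2}$. Hence
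$$
\langle H^\nu-e_\nu\rangle_{\tilde\psi_\nu}\to0. \tag{16}
$$
Moreover, $a_\lambda(k)\tilde\psi_\nu$ vanishes for $|k|<1/\nu$. For $|k|\ge1/\nu$ it is the image of $a_\lambda(k)\psi$ under an isometry independent of $k$. So (13)–(15) give $\langle\mathcal N\rangle_{\tilde\psi_\nu}\le C$.

*Step 3: a fixed finite-dimensional subspace.* Divide $\{k_0\le|k|\le\Lambda\}$ into finitely many sets of small diameter. Let $\Pi$ be the orthogonal projection in $\mathfrak h$ onto the functions that are constant on these sets and vanish elsewhere.

Choose first $k_0$ and then the diameters small. By (13)–(15) and the Lipschitz bound, we have for all large $\nu$
$$
\langle1-\Gamma(\Pi)\rangle_{\tilde\psi_\nu}\le\langle\mathrm d\Gamma(1-\Pi)\rangle_{\tilde\psi_\nu}=\big\|(1-\Pi)\,a(\cdot)\tilde\psi_\nu\big\|^2_{L^2(dk)}\le\frac14 .
$$
The projection
$$
\Theta=\mathbf 1(-\Delta+r^2\le m)\otimes\Gamma(\Pi)\,\mathbf 1(\mathcal N\le m)
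$$
has finite rank. The expectations of $-\Delta+r^2$ and $\mathcal N$ are bounded. For a large fixed $m$ it follows that $\|\Theta\tilde\psi_\nu\|\ge1/2$ for all large $\nu$.

*Step 4: the limit.* For $z>0$ put
$$
\Phi^\nu_z=z(H^\nu-e_\nu+z)^{-1},\qquad\Phi_z=z(H(\zeta)-E+z)^{-1}.
$$
Since $H^\nu\varphi\to H(\zeta)\varphi$ for $\varphi\in\mathcal D$, we have $\Phi_z^\nu\to\Phi_z$ strongly. By (16),
$$
\|(1-\Phi_z^\nu)\tilde\psi_\nu\|^2\le z^{-1}\langle H^\nu-e_\nu\rangle_{\tilde\psi_\nu}\to0 .
$$
As $\Theta$ has finite rank,
$$
\frac12\le\limsup_{\nu\to\infty}\|\Theta\tilde\psi_\nu\|\le\lim_{\nu\to\infty}\|\Phi_z^\nu\Theta\|=\|\Phi_z\Theta\|.
$$
As $z\downarrow0$, the operator $\Phi_z$ converges strongly to the projection onto the kernel of $H(\zeta)-E$. The last inequality shows that this projection is not zero. ∎
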